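\documentclass[amsmath,amssymb,preprint,nofootinbib]{revtex4}

\begin{document}

\title{Minimal particle production for holographic dark energy with particle and future horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we determine when interacting holographic dark energy can be a thermodynamically stable fluid with positive temperature and entropy. The universe is spatially flat, and concavity is the only restriction placed on the form of the entropy. The answer depends on the particle production rate, $\nu$. For a growing phantom fluid that transfers energy to dark matter at a rate $Q$, the critical rate is $\nu_{*}=Q/|\rho+p|$. If $\nu\leq\nu_{*}$, the entropy can remain positive if and only if $\int(\nu_{*}-\nu)dt$ converges, whatever the chemical potential. If $\nu\geq\nu_{*}>0$, an explicit stable fluid has positive temperature and a positive, increasing entropy. For both horizons and any coupling with a scaling limit we obtain the least asymptotic production rate. We also construct fluids for which the entropies of both dark components grow throughout the evolution. Without particle production, the particle horizon cannot have negative pressure and the future horizon requires $c\leq1$. For $c<1$, no bounded coupling with $Q\geq0$ can then avoid the big rip or keep the coincidence parameter away from zero.
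\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The expansion of the universe is accelerating \cite{riess}, and within general relativity this calls for a component with negative pressure. If this dark energy is a fluid, it should have a temperature and an entropy that obey the usual laws. The requirement is especially restrictive in the phantom regime, $\rho+p<0$. There, at zero chemical potential, the Euler relation forces either the entropy or the temperature to be negative \cite{limaalcaniz,gonzalezdiaz}.

The holographic approach ties the dark energy density to an infrared length, $\rho=3c^{2}L^{-2}$ \cite{cohen,li}; see Ref. \cite{review} for a recent review. When $L$ is the future horizon and $c<1$, the model enters the phantom regime and ends in a big rip. An energy transfer $Q>0$ to dark matter can remove the singularity and keep the two dark densities comparable \cite{lilinwang,zhang}. Cruz and Lepe \cite{cruzlepe} studied the thermodynamics of this interacting scheme for the particle and future horizons. They found that the dark energy entropy decreases and is negative in the phantom regime. Following Refs. \cite{limapereira}, they restored its sign with a chemical potential. Their entropy still decreased, and they left a consistent description as an open problem.

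Related work has taken two directions. The first uses the Euler relation and the entropy balance to constrain the chemical potential or the coupling \cite{silva,pereirajesus,gonzalez}, in some cases with viscosity or matter creation \cite{clo,cardenas}. Bili\'c \cite{bilic} also obtained non negative entropy for phantom k-essence with a conserved charge. The second direction concerns stability. Barboza {\it et al.} \cite{barboza} argued that positive heat capacities and compressibilities exclude a constant $\omega=p/\rho<0$. Conditions of that type were studied with particle creation in Ref. \cite{dissipative}, and heat capacities evaluated along the cosmic history were recently used to bound $Q$ \cite{daniel}. These tests are applied at each instant separately. They do not decide whether a single stable fundamental relation can contain all the states that the fluid visits.

In this paper we address that question by comparing states at different times. For a growing phantom fluid we find that the particle number must keep pace with
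\begin{equation}
N_{*}\propto\exp\int\frac{Q}{|\rho+p|}\,dt .
\label{eq:intro}
\end{equation}
If $N/N_{*}$ decreases to zero, the entropy of every stable fluid becomes negative, so no chemical potential can help. If $N/N_{*}$ is bounded below, a stable fluid with positive temperature and entropy exists, and under a mild further condition its entropy increases. We then solve the problem left open in Ref. \cite{cruzlepe} for both horizons and find the least production rate that a solution requires.

Some of our ingredients are known. The integrand of (\ref{eq:intro}) is the production rate that keeps the entropy per particle constant \cite{zimdahl,pereirajesus}; what we add is that it is a sharp threshold over all stable equations of state. Our main tool is the tangent plane form of the Gibbs stability condition \cite{callen}. Its use to test data against an unknown concave function goes back to Afriat \cite{afriat}.

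This work is organized as follows. In Section \ref{sec:HDE} we give the background equations. Section \ref{sec:thermo} opens with two inequalities obeyed by any stable fluid. Sections \ref{sec:nonint} and \ref{sec:int} apply them with conserved particle number, without and with interaction. In Section \ref{sec:entropy} we prove the criterion for the phantom regime, and in Section \ref{sec:production} we obtain the least production rate for both horizons. Section \ref{sec:final} contains our conclusions. We set $8\pi G=k_{B}=1$.

\section{Holographic dark energy}
\label{sec:HDE}

We consider an expanding, spatially flat FLRW universe. It contains dark energy, with density $\rho$ and pressure $p=\omega\rho$, and pressureless dark matter with density $\rho_{2}\geq0$:
\begin{equation}
3H^{2}=\rho+\rho_{2},\qquad \dot{\rho}+3H(\rho+p)=-Q,\qquad \dot{\rho}_{2}+3H\rho_{2}=Q .
\label{eq:field}
\end{equation}
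The holographic density is $\rho=3c^{2}L^{-2}$, with constant $c>0$ and $L$ one of the horizons
\begin{equation}
L_{p}=a\int_{0}^{t}\frac{d\tilde{t}}{a},\qquad L_{f}=a\int_{t}^{t_{s}}\frac{d\tilde{t}}{a},
\end{equation}
where $t_{s}\leq\infty$ is the final time. We only use $\dot{L}=HL\pm1$. The upper sign always refers to the particle horizon and the lower one to the future horizon.

Let $V=(a/a_{0})^{3}$ be the volume of a comoving region. We take $x=\ln V=-3\ln(1+z)$ as time variable and denote $d/dx=(3H)^{-1}d/dt$ by a prime. A {\it history} is a solution on $x_{0}\leq x<\infty$, with arbitrary initial time $x_{0}$. We define
\begin{equation}
b=\frac{Q}{3H\rho},\qquad k=\frac{\rho'}{\rho},\qquad m=-(1+\omega),\qquad r=\frac{\rho_{2}}{\rho},\qquad y=\frac{c}{HL}=\frac{1}{\sqrt{1+r}} .
\end{equation}
The coupling $b(x)$ may be any $C^{1}$ function, $r$ is the coincidence parameter, and $m>0$ is the phantom regime. The field equations give
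\begin{equation}
m=k+b,\qquad k=-\frac{2}{3}\left(1\pm\frac{y}{c}\right),\qquad r'=b-(1+k)r .
\label{eq:background}
\end{equation}
For $y=1$ we recover the power laws $\rho\propto(1+z)^{2(1\pm1/c)}$ of Ref. \cite{cruzlepe}. Here the effect of dark matter on the horizon is retained.

We say that the coupling has a {\it scaling limit} if $b\rightarrow b_{\infty}>0$ and $b'\rightarrow0$. To find the late time behavior, consider
\begin{equation}
F(r)=(1+k)r=r\left(\frac{1}{3}\mp\frac{2}{3c\sqrt{1+r}}\right).
\end{equation}
This function vanishes at $r=0$, is strictly increasing wherever it is positive, and tends to infinity. Hence $F(r_{\infty})=b_{\infty}$ has a unique root. Outside any neighborhood of that root, $r'=b-F(r)$ eventually points towards it and is bounded away from zero. Therefore $r\rightarrow r_{\infty}$ and $r'\rightarrow0$, and
\begin{equation}
k\rightarrow k_{\infty}=\frac{b_{\infty}}{r_{\infty}}-1,\qquad \omega\rightarrow-\frac{b_{\infty}}{r_{\infty}}-b_{\infty}<0,\qquad \frac{p'}{p}\rightarrow k_{\infty}.
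\label{eq:scaling}
\end{equation}
We have $k_{\infty}>0$ exactly for the future horizon with $b_{\infty}<c^{-2}-1$. Whenever $k$ has a positive limit, $H$ grows exponentially in $x$ and $\int dx/3H$ converges, so the evolution ends in a big rip. Stronger couplings avoid it, as is known for constant $b$ \cite{lilinwang}.

\section{Thermodynamics}
\label{sec:thermo}

Let $N=nV>0$ be the number of dark energy particles, and let
\begin{equation}
\nu=\frac{\dot{N}}{N},\qquad \theta=\frac{\nu}{3H}=\frac{N'}{N}
\end{equation}
describe their production, with $\nu$ continuous. The volume, energy and entropy per particle are $v=1/n$, $e=\rho v$ and $\sigma=S/N$. A fluid is specified by its fundamental relation $\sigma(e,v)$, from which
\begin{equation}
\frac{1}{T}=\frac{\partial\sigma}{\partial e},\qquad \frac{p}{T}=\frac{\partial\sigma}{\partial v},\qquad \mu=e+pv-T\sigma .
\label{eq:state}
\end{equation}

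We call the fluid {\it stable} if $\sigma$ is a concave $C^{1}$ function on an open convex set and $T>0$ \cite{callen}. It is {\it strictly stable} if, in addition, $\sigma$ is $C^{2}$ with negative definite Hessian. Both heat capacities and both compressibilities are then positive. A fluid {\it realizes} a history with a given $N(x)$ if the states $(\rho v,v)$ lie in its domain and have pressure $p(x)$. It is {\it admissible} if it is stable, realizes the history, and has $\sigma\geq0$ along it. Nothing is assumed about $p/\rho$ away from the history.

From Eqs. (\ref{eq:state}), with $v'/v=1-\theta$ and $e'/e=k+1-\theta$, we obtain the standard balance equations \cite{zimdahl}
\begin{equation}
T\sigma'=q:=e'+pv'=e(\theta m-b),\qquad T\dot{S}=-QV-\mu\nu N .
\label{eq:balance}
\end{equation}
The decreasing entropy of Ref. \cite{cruzlepe} comes from the relation $T\dot{S}=-QV$, which holds only if $\mu\nu=0$. The last term of (\ref{eq:balance}) can reverse the sign. However, $\mu$ cannot be chosen freely, since it must derive from the same function as $T$ and $p$.

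A concave function lies below its tangent planes. For any two times $x$ and $\tilde{x}$, in either order, a stable fluid therefore obeys
\begin{equation}
T(x)\left[\sigma(\tilde{x})-\sigma(x)\right]\leq D(x,\tilde{x}):=e(\tilde{x})-e(x)+p(x)\left[v(\tilde{x})-v(x)\right].
\label{eq:tangent}
\end{equation}
The right hand side is fixed by the history and by $N$. We draw two consequences.\\

$\bullet$ {\bf Dilution:}\\
Using $\sigma(\tilde{x})\geq0$ in (\ref{eq:tangent}) and dividing by $v(\tilde{x})$, we find for any admissible fluid
\begin{equation}
\rho(\tilde{x})+p(x)\geq\mu(x)\,n(\tilde{x}).
\label{eq:dilution}
\end{equation}

$\bullet$ {\bf Loss of heat:}\\
Suppose that $q\leq0$ for $x\geq x_{1}$ and that $q$ does not vanish identically there. Then $\Delta(x)=\sigma(x_{1})-\sigma(x)$ is positive from some time $x_{2}$ onwards. Equation (\ref{eq:tangent}) gives $0<T\Delta\leq D(x,x_{1})$, while $T\Delta'=|q|$. The unknown temperature cancels in the quotient, $\Delta'/\Delta\geq|q|/D$, and so
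\begin{equation}
\sigma(x)\leq\sigma(x_{1})-\Delta(x_{2})\exp\int_{x_{2}}^{x}\frac{|q(\xi)|}{D(\xi,x_{1})}\,d\xi .
\label{eq:loss}
\end{equation}
If the integral diverges, no admissible fluid exists. To estimate it we write $D$ in two ways:
\begin{align}
D(x,x_{1})&=e(x_{1})-e+p\,v(x_{1})-\omega e\leq|\omega|e, &&\mbox{if } p<0 \mbox{ and } e\geq e(x_{1}),\label{eq:Da}\\
D(x,x_{1})&=\left[\rho(x_{1})+p\right]v(x_{1})+me\leq me, &&\mbox{if } m>0 \mbox{ and } \rho\geq\rho(x_{1}).\label{eq:Db}
\end{align}
Quantities without argument are evaluated at $x$. In the second line we used $\rho(x_{1})+p\leq\rho+p<0$.\\

For several existence statements we use the family
\begin{equation}
\sigma=W^{\alpha},\qquad W=e-E(v)>0,\qquad 0<\alpha<1,\qquad \frac{d^{2}E}{dv^{2}}>0 .
\label{eq:family}
\end{equation}
Its domain is convex. Its second differential, $-\alpha(1-\alpha)W^{\alpha-2}(dW)^{2}-\alpha W^{\alpha-1}E_{vv}(dv)^{2}$, is negative definite. These fluids are thus strictly stable, and they satisfy
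\begin{equation}
T=\frac{W^{1-\alpha}}{\alpha},\qquad p=-\frac{dE}{dv},\qquad W'=q,\qquad \frac{S'}{S}=\theta+\alpha\frac{q}{W}.
\label{eq:familyprops}
\end{equation}

\subsection{Non interacting cosmological fluids}
\label{sec:nonint}

Let $Q=\nu=0$, so that $\sigma$ is constant. Then $D\geq0$ for every pair of times, and
\begin{equation}
D(x,\tilde{x})+D(\tilde{x},x)=\left[p(x)-p(\tilde{x})\right]\left[v(\tilde{x})-v(x)\right]\geq0 .
\end{equation}
Hence the pressure of a stable fluid cannot increase. Conversely, suppose that $p'<0$. Then $dE/dv=-p$ defines a function with $E_{vv}>0$, which we continue slightly below $v(x_{0})$. If its additive constant is chosen so that $W(x_{0})>0$, the fluid (\ref{eq:family}) is admissible, because $W'=0$.

For the future horizon, Eqs. (\ref{eq:background}) give $p=-\rho(c+2y)/3c$ and $y'=y(1-y^{2})(c+2y)/6c$. It follows that
\begin{equation}
\frac{p'}{p}=\frac{3y-y^{3}-2c}{3c}.
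\end{equation}
This derivative also determines the adiabatic sound speed studied in Ref. \cite{myung}. Since $3y-y^{3}$ does not decrease with time, an admissible fluid exists from $x_{0}$ onwards if $3y-y^{3}>2c$ at $x_{0}$, and none exists if $3y-y^{3}<2c$ there. For $y^{2}=0.7$ the boundary is $c\simeq0.96$. With conserved particles, no value of $c$ allows the description to extend back to $y\rightarrow0$ in the matter era.

\subsection{Interacting cosmological fluids}
\label{sec:int}

We now allow an arbitrary interaction, of either sign, and suppose that an admissible fluid with $\nu=0$ exists. Then $n\rightarrow0$, and the limit $\tilde{x}\rightarrow\infty$ of Eq. (\ref{eq:dilution}) gives
\begin{equation}
-p(x)\leq\rho_{\infty}:=\liminf_{\tilde{x}\rightarrow\infty}\rho(\tilde{x})\qquad\mbox{for all } x\geq x_{0}.
\label{eq:floor}
\end{equation}

$\bullet$ {\bf Particle horizon:}\\
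Here $k<-2/3$, so $\rho_{\infty}=0$ and $p\geq0$ at all times.\\

$\bullet$ {\bf Future horizon:}\\
Here $-2/3<k\leq2(1/c-1)/3$, so $\rho_{\infty}=\infty$ is possible only if $c<1$. Suppose instead that $\rho_{\infty}$ is finite. The total density $R=\rho+\rho_{2}$ obeys $R'+R=-p\leq\rho_{\infty}$, whence
\begin{equation}
R(x)\leq\rho_{\infty}+R(x_{0})\exp(x_{0}-x).
\end{equation}
The value $\rho_{\infty}=0$ would contradict $k>-2/3$. Thus $\rho_{\infty}>0$ and $\limsup(\rho+\rho_{2})\leq\liminf\rho$, which forces $\rho\rightarrow\rho_{\infty}$ and $r\rightarrow0$. Then $k\rightarrow2(1/c-1)/3$. This limit must vanish, so $c=1$.

For $c<1$ we can say more if $b$ is non negative and bounded at late times. In that case $q=-be\leq0$, the energy $e$ increases, and $\omega=-(1+k+b)$ is negative and bounded. By (\ref{eq:Da}) we have $|q|/D\geq b/|\omega|$, so Eq. (\ref{eq:loss}) requires
\begin{equation}
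\int^{\infty}b\,dx=\int^{t_{s}}\frac{Q}{\rho}\,dt<\infty .
\label{eq:finite}
\end{equation}
Together with $r'\leq b-r/3$, this implies $r\rightarrow0$. Hence $k\rightarrow2(1/c-1)/3>0$, and we have proved the following statement.\\

{\bf Result 1.} {\it Let holographic dark energy be an admissible fluid with conserved particle number, and let $Q$ be arbitrary. For the particle horizon, the pressure is never negative. For the future horizon, $c>1$ is impossible, $c=1$ leads to de Sitter expansion with $r\rightarrow0$, and $c<1$ leads to $\rho\rightarrow\infty$. If $c<1$ and $b$ is non negative and bounded at late times, then (\ref{eq:finite}) holds, $r\rightarrow0$, and the universe ends in a big rip.}\\

In particular, the solutions that avoid the rip by settling at a finite density \cite{lilinwang,zhang} cannot be stable fluids with conserved particles and non negative entropy.

\subsection{Entropy behavior in the phantom regime}
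\label{sec:entropy}

We now allow any production rate and consider a {\it growing phantom history}, by which we mean
\begin{equation}
Q\geq0,\qquad \rho'>0,\qquad p'<0\qquad\mbox{for } x\geq x_{0}.
\label{eq:growing}
\end{equation}
Then $m=k+b>0$. This class contains every history with constant $\omega<-1$, $Q\geq0$ and increasing density, which is the phantom case of Ref. \cite{cruzlepe}. By (\ref{eq:scaling}), it also contains the late stage of every scaling solution with $k_{\infty}>0$. Of the field equations, only the dark energy continuity equation is used in this subsection. We define
\begin{equation}
\nu_{*}=\frac{Q}{|\rho+p|},\qquad \theta_{*}=\frac{\nu_{*}}{3H}=\frac{b}{m},\qquad N_{*}(x)=V(x_{0})\exp\int_{x_{0}}^{x}\theta_{*}\,d\xi ,
\end{equation}
so that $q=me(\theta-\theta_{*})$.\\

$\bullet$ {\bf Insufficient production:}\\
Suppose that $\nu\leq\nu_{*}$ for $x\geq x_{1}$ and that $N/N_{*}\rightarrow0$. Then $q\leq0$ and $q$ does not vanish identically. Equation (\ref{eq:Db}) gives $|q|/D\geq\theta_{*}-\theta=[\ln(N_{*}/N)]'$. Inserting this in (\ref{eq:loss}) and multiplying by $N$, we find that every stable fluid realizing the history obeys
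\begin{equation}
S(x)\leq\sigma(x_{1})N(x)-AN_{*}(x)\qquad(x\geq x_{2}),
\label{eq:bound}
\end{equation}
with $A=\Delta(x_{2})N(x_{2})/N_{*}(x_{2})>0$. The entropy becomes negative at a finite scale factor. Since $\sigma\rightarrow-\infty$, shifting the zero of the entropy per particle does not help.\\

$\bullet$ {\bf Sufficient production:}\\
Suppose that $\inf N/N_{*}>0$. By (\ref{eq:growing}), the pressure along the history is a function $P(\rho)$ with $dP/d\rho<0$ and $\rho+P<0$. We continue it slightly below $\rho(x_{0})$ to an open interval $I$, preserving both inequalities, and set
\begin{equation}
f(\rho)=\exp\int_{\rho(x_{0})}^{\rho}\frac{d\tilde{\rho}}{\tilde{\rho}+P(\tilde{\rho})}.
\end{equation}
Its derivatives are
\begin{equation}
f_{\rho}=\frac{f}{\rho+P}<0,\qquad f_{\rho\rho}=-\frac{f}{(\rho+P)^{2}}\frac{dP}{d\rho}>0 .
\end{equation}
Along the history $[\ln(Vf)]'=1-k/m=\theta_{*}$, so $Vf=N_{*}$. For a constant $\epsilon>0$, consider the fundamental relation
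\begin{equation}
\sigma=\sqrt{1-u^{2}},\qquad u(e,v)=\epsilon\,v\,f(e/v),
\label{eq:phantomfluid}
\end{equation}
on the set where $v>0$, $e/v\in I$ and $u<1$. We have
\begin{equation}
du=\epsilon f_{\rho}\,(de+P\,dv),\qquad d^{2}u=\frac{\epsilon f_{\rho\rho}}{v}(de-\rho\,dv)^{2},\qquad d^{2}\sigma=-\frac{(du)^{2}}{\sigma^{3}}-\frac{u}{\sigma}\,d^{2}u .
\end{equation}
Thus $u$ is convex, and so is the domain. The forms $de+P\,dv$ and $de-\rho\,dv$ are independent because $\rho+P\neq0$, so $d^{2}\sigma$ is negative definite. Equations (\ref{eq:state}) give
\begin{equation}
p=P(\rho),\qquad T=\frac{|\rho+p|\,v\,\sigma}{u^{2}}>0,\qquad \mu=-\frac{|\rho+p|\,v}{u^{2}}<0 .
\end{equation}
The fluid is therefore strictly stable and has the required pressure. Along the history $u=\epsilon N_{*}/N$, which is less than one if $\epsilon<\inf N/N_{*}$. Its entropy satisfies
\begin{equation}
S=\sqrt{N^{2}-\epsilon^{2}N_{*}^{2}}>0,\qquad S\dot{S}=\nu N^{2}-\epsilon^{2}\nu_{*}N_{*}^{2}.
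\end{equation}
Suppose also that $\nu>0$ and $\nu\geq\eta\nu_{*}$ for some constant $\eta>0$. Then $S\dot{S}\geq\nu N^{2}(1-u^{2}/\eta)$, which is positive at all times for small enough $\epsilon$.

Finally, if $\nu\geq\nu_{*}$ at late times, then $N/N_{*}$ is eventually non decreasing and its infimum is positive. If $\nu\leq\nu_{*}$ at late times, the infimum vanishes exactly when $N/N_{*}\rightarrow0$. We arrive at our main criterion.\\

{\bf Result 2.} {\it Consider a growing phantom history and a production rate such that $\nu-\nu_{*}$ does not change sign at late times. An admissible fluid exists if and only if}
\begin{equation}
\int^{t_{s}}\left(\frac{Q}{|\rho+p|}-\nu\right)dt<+\infty ,
\label{eq:criterion}
\end{equation}
{\it where the value $-\infty$ is allowed. If (\ref{eq:criterion}) fails, every stable fluid realizing the history obeys (\ref{eq:bound}) and reaches negative entropy. If it holds, the fluid can be taken strictly stable with $T>0$ and $S>0$. If moreover $\nu>0$ and $\nu\geq\eta\nu_{*}$ throughout, for some $\eta>0$, it can also be taken with $\dot{S}>0$.}\\

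The growth of the negative term in (\ref{eq:bound}) cannot be improved, since the stable fluid $\sigma=1-u$, defined for all $u>0$, has $S=N-\epsilon N_{*}$.

For constant $\omega<-1$, after rescaling $\epsilon$, Eq. (\ref{eq:phantomfluid}) becomes
\begin{equation}
S=\sqrt{N^{2}-\epsilon^{2}V^{2}\rho^{2/(1+\omega)}} .
\end{equation}
This fluid has $p=\omega\rho$ in every state, with positive heat capacities and compressibilities. The bound $\omega\geq0$ of Ref. \cite{barboza} is therefore not a consequence of stability alone. Its derivation takes the proportionality between energy and temperature, which holds along an adiabat, to hold at constant volume as well.

\subsection{Including particle production for both horizons}
\label{sec:production}

We return to the holographic model with either horizon. For a coupling with a scaling limit we define
\begin{equation}
\theta_{c}=\frac{b_{\infty}}{b_{\infty}+\max(k_{\infty},0)} ,
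\label{eq:threshold}
\end{equation}
and we show that $3H\theta_{c}$ is the least asymptotic production rate.\\

$\bullet$ {\bf Lower bound:}\\
Let an admissible fluid be given, with an arbitrary production rate. Take first $k_{\infty}\geq0$, so that $b/m\rightarrow\theta_{c}\leq1$, and suppose that $\limsup\theta<\theta_{c}$. At late times we then have $b-\theta m\geq\delta$ for some $\delta>0$. Also $e'/e=k+1-\theta>0$, and $\omega$ is negative and bounded. By (\ref{eq:Da}), $|q|/D\geq\delta/|\omega|$, so the integral in (\ref{eq:loss}) diverges. This is a contradiction.

Take now $k_{\infty}<0$, so that $\rho\rightarrow0$. By (\ref{eq:scaling}) we can fix a time with $p(x)<0$. For large $\tilde{x}$, Eq. (\ref{eq:dilution}) gives $\mu(x)n(\tilde{x})\leq p(x)/2$. Hence $\mu(x)<0$ and $n(\tilde{x})\geq p(x)/2\mu(x)>0$. Since $n'/n=\theta-1$, we obtain $\limsup\theta\geq1=\theta_{c}$.\\

$\bullet$ {\bf Late time solutions:}\\
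For $k_{\infty}>0$, Result 2 provides a strictly stable fluid with positive and increasing entropy for every constant $\theta>\theta_{c}$. It does so also for $\theta=\theta_{*}$, which tends to $\theta_{c}$ and attains the bound.

For $k_{\infty}<0$ and constant $\theta>1$, we have $v'<0$ and, at late times, $p'>0$. Thus $dE/dv=-p$ defines a function with $E_{vv}>0$. It has a finite limit as $v\rightarrow0$, because $p$ is bounded. Since $e\rightarrow0$, we can choose the additive constant of $E$ so that $W$ tends to a positive limit. As $q\rightarrow0$, the fluid (\ref{eq:family}) has $S>0$ and $S'/S\rightarrow\theta>0$.\\

$\bullet$ {\bf Solutions for the whole history:}\\
A complete history may include a matter era and a crossing of $\omega=-1$, so it needs a different construction. We assume only that $b\geq0$ and that $b$ and $b'$ are bounded for $x\geq x_{0}$; a scaling limit is not required. Both $k$ and $y'=[(1+k)y(1-y^{2})-by^{3}]/2$ are then bounded, and hence so are $\omega$ and $\omega'$.

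In the family (\ref{eq:family}) we take, with constants $K,\lambda>0$,
\begin{equation}
E(v)=K\left[\frac{v^{1+\lambda}-1}{1+\lambda}-v+1\right]\geq0,\qquad p=K\left(1-v^{\lambda}\right).
\label{eq:elastic}
\end{equation}
This is the pressure law of Murnaghan \cite{murnaghan}, with the sign of the exponent reversed. If $K>\sup p$, the pressure of the history is reproduced by choosing
\begin{equation}
v=\left(1-\frac{p}{K}\right)^{1/\lambda},\qquad N=\frac{V}{v},\qquad \theta=1+\frac{p'}{\lambda(K-p)} .
\label{eq:choice}
\end{equation}
Write $W=e(1-\chi)$, with $\chi=E/(\rho v)$. We claim that $K$ and $\lambda$ can be chosen so that
\begin{equation}
\sup\chi<1,\qquad 0<\inf\theta\leq\sup\theta<\infty .
\label{eq:claim}
\end{equation}

We use two estimates. Convexity and $E(1)=0$ give $E\leq|p||v-1|$. For $p\leq0$ we have $v\geq1$ and $(1+\lambda)E=v|p|-K\lambda(v-1)$. Therefore
\begin{equation}
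\chi\leq|\omega|\left|1-\frac{1}{v}\right|\quad\mbox{always},\qquad \chi\leq\frac{1+m}{1+\lambda}\quad\mbox{if } p\leq0 .
\label{eq:chi}
\end{equation}

If $\rho$ is bounded, so are $p$ and $p'$. For any fixed $\lambda$, letting $K\rightarrow\infty$ gives $v\rightarrow1$, $\theta\rightarrow1$ and $\chi\rightarrow0$ uniformly in $x$. This proves (\ref{eq:claim}).

If $\rho$ is unbounded, $L$ is the future horizon. Then $\omega\leq-1/3$, the ratio $p'/p=k+\omega'/\omega$ is bounded, and
\begin{equation}
\theta=1-\frac{1}{\lambda}\,\frac{p'}{p}\,\frac{|p|}{K+|p|} .
\label{eq:thetalate}
\end{equation}
Choose any $\lambda>0$ larger than both $\limsup m$ and $\limsup p'/p$. By (\ref{eq:thetalate}) and the second estimate in (\ref{eq:chi}), the inequalities (\ref{eq:claim}) hold beyond some time $x_{1}$ that does not depend on $K$. On $[x_{0},x_{1}]$ they hold for large $K$, by the argument for bounded $\rho$. The claim follows.

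Consequently $W>0$ at all times, and Eq. (\ref{eq:familyprops}) becomes
\begin{equation}
\frac{S'}{S}=\theta+\alpha\,\frac{\theta m-b}{1-\chi}.
\end{equation}
The first term has a positive lower bound and the coefficient of $\alpha$ is bounded. For small enough $\alpha$, the entropy thus increases for all $x\geq x_{0}$. By (\ref{eq:balance}), the chemical potential is then negative.

For dark matter we keep the relation $T_{2}S_{2}=\rho_{2}V$ of Ref. \cite{cruzlepe}, with constant $T_{2}>0$. It gives $T_{2}\dot{S}_{2}=QV\geq0$. The total entropy therefore increases, whichever component is hotter.

If the coupling has a scaling limit, Eq. (\ref{eq:thetalate}) holds at late times with $p'/p\rightarrow k_{\infty}$. For $k_{\infty}\leq0$ it gives $\theta\rightarrow1$, because either $p'/p\rightarrow0$ or $p\rightarrow0$. For $k_{\infty}>0$ it gives $\theta\rightarrow1-k_{\infty}/\lambda$. Here $\lambda$ is any number above $k_{\infty}+b_{\infty}$, so the limit takes every value in $(\theta_{c},1)$. We collect these conclusions.\\

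{\bf Result 3.} {\it Take either horizon and any $c>0$.}

{\it (i) If $b\geq0$ and $b,b'$ are bounded, then from any initial time the history is realized, with a suitable $\nu>0$, by a strictly stable fluid with $T>0$, $S>0$ and $\dot{S}>0$, while $\dot{S}_{2}\geq0$.}

{\it (ii) If the coupling has a scaling limit, every admissible fluid satisfies $\limsup\nu/3H\geq\theta_{c}$.}

{\it (iii) This bound is optimal. For $k_{\infty}\leq0$ it is attained by the fluids of (i). For $k_{\infty}>0$ it is attained at late times by (\ref{eq:phantomfluid}), and it is approached arbitrarily closely by the fluids of (i). If $k_{\infty}\neq0$, every constant $\nu/3H>\theta_{c}$ allows a strictly stable fluid with positive and increasing entropy at late times.}\\

The threshold is $\nu=3H$ for the particle horizon, and also for the future horizon with $b_{\infty}\geq c^{-2}-1$. In the remaining case, which ends in a big rip, Eqs. (\ref{eq:background}) and (\ref{eq:threshold}) give
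\begin{equation}
\theta_{c}=\frac{(1-y_{\infty}^{2})(c+2y_{\infty})}{c+2y_{\infty}-3c\,y_{\infty}^{2}}=\frac{3c}{2(1-c)}\,b_{\infty}+O(b_{\infty}^{2}),
\end{equation}
where $y_{\infty}^{2}$ is the final dark energy fraction. For example, $c=0.8$ and a weak coupling give $\theta_{c}\simeq6b_{\infty}$.

\section{Final remarks}
\label{sec:final}

We have studied which histories of holographic dark energy can be followed by a stable fluid with positive temperature and entropy, without fixing its equation of state. A negative chemical potential can make the Euler relation consistent at one instant, but this is not enough over a whole history. Concavity bounds the temperature of a fluid that keeps losing heat, and hence sets a minimum for the entropy it loses. For a growing phantom fluid, the resulting condition is the integral test (\ref{eq:criterion}).

With enough particle production, both difficulties found in Ref. \cite{cruzlepe} disappear for both horizons, and no viscous pressure is needed. The least rate is given by Eq. (\ref{eq:threshold}). It is below $3H$ only for scaling solutions that end in a big rip. A scaling solution that avoids the rip must produce particles as fast as the volume grows. Result 2 does not use the holographic relation, so it applies to other dark energy models and in the presence of baryons, radiation or curvature. If a viscous or creation pressure $\Pi$ is added, it applies with $p$ the equilibrium pressure and $Q$ replaced throughout by $Q+3H\Pi$.

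The scope of these results has some limits. Stability here means thermodynamic stability in the rest frame. The necessary conditions hold under any stronger requirement, but the existence statements do not establish stability of cosmological perturbations. Indeed, a positive bulk modulus with $\rho+p<0$ gives a negative adiabatic squared sound speed. As in Ref. \cite{cruzlepe}, the entropy is that of a comoving volume, and the horizon entropy is not included. If $\nu-\nu_{*}$ changes sign indefinitely, the condition $\inf N/N_{*}>0$ remains sufficient and Result 3 remains valid, but we do not claim that this condition is necessary. Finally, the fluids (\ref{eq:phantomfluid}) and (\ref{eq:elastic}) show that the bounds are sharp; we have not proposed a microscopic origin for them or for the production rate.

\begin{thebibliography}{99}

\bibitem{riess} A. G. Riess {\it et al.}, Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter {\it et al.}, Astrophys. J. {\bf 517}, 565 (1999).

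\bibitem{limaalcaniz} J. A. S. Lima and J. S. Alcaniz, Phys. Lett. B {\bf 600}, 191 (2004).

\bibitem{gonzalezdiaz} P. F. Gonz\'alez-D\'{\i}az and C. L. Sig\"uenza, {\it Phantom thermodynamics}, arXiv:astro-ph/0407421.

\bibitem{cohen} A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. {\bf 82}, 4971 (1999).

\bibitem{li} M. Li, Phys. Lett. B {\bf 603}, 1 (2004).

\bibitem{review} E. N. Saridakis, G. G. Luciano, A. Lymperis and E. C. Telali, arXiv:2609.28331.

\bibitem{lilinwang} M. Li, C. Lin and Y. Wang, {\it Some issues concerning holographic dark energy}, arXiv:0801.1407.

\bibitem{zhang} Z. Zhang {\it et al.}, {\it Revisit of the interaction between holographic dark energy and dark matter}, arXiv:1204.6135.

\bibitem{cruzlepe} M. Cruz and S. Lepe, {\it Modeling holographic dark energy with particle and future horizons}, arXiv:1812.06373.

\bibitem{limapereira} J. A. S. Lima and S. H. Pereira, Phys. Rev. D {\bf 78}, 083504 (2008); S. H. Pereira and J. A. S. Lima, {\it On phantom thermodynamics}, arXiv:0806.0682.

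\bibitem{silva} H. H. B. Silva, R. Silva, R. S. Gon\c{c}alves, Z.-H. Zhu and J. S. Alcaniz, Phys. Rev. D {\bf 88}, 127302 (2013).

\bibitem{pereirajesus} S. H. Pereira and J. F. Jesus, {\it Can dark matter decay in dark energy?}, arXiv:0811.0099.

\bibitem{gonzalez} J. E. Gonzalez {\it et al.}, {\it Physical constraints on interacting dark energy models}, arXiv:1809.00439.

\bibitem{clo} M. Cruz, S. Lepe and S. D. Odintsov, {\it Thermodynamically allowed phantom cosmology with viscous fluid}, arXiv:1808.03825.

\bibitem{cardenas} V. H. C\'ardenas, M. Cruz and S. Lepe, {\it Generalized second law of thermodynamics for the matter creation scenario and emergence of phantom regime}, arXiv:2302.10155.

\bibitem{bilic} N. Bili\'c, {\it Thermodynamics of k-essence}, arXiv:0806.0642.

\bibitem{barboza} E. M. Barboza Jr., R. C. Nunes, E. M. C. Abreu and J. Ananias Neto, {\it Thermodynamic aspects of dark energy fluids}, arXiv:1501.03491.

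\bibitem{dissipative} {\it Thermodynamics of the dissipative cosmic fluid and stability criteria}, arXiv:1806.00085.

\bibitem{daniel} I. Gonz\'alez-Daniel, G. Aguilar-P\'erez, A. A. Avilez-L\'opez and M. Cruz, arXiv:2612.08161.

\bibitem{zimdahl} W. Zimdahl, Mon. Not. R. Astron. Soc. {\bf 288}, 665 (1997).

\bibitem{callen} H. B. Callen, {\it Thermodynamics and an Introduction to Thermostatistics}, 2nd ed. (Wiley, New York, 1985).

\bibitem{afriat} S. N. Afriat, Int. Econ. Rev. {\bf 8}, 67 (1967).

\bibitem{myung} Y. S. Myung, Phys. Lett. B {\bf 652}, 223 (2007).

\bibitem{murnaghan} F. D. Murnaghan, Proc. Natl. Acad. Sci. USA {\bf 30}, 244 (1944).

\end{thebibliography}

\end{document}
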